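# A short proof of the Fokas–Lenells formulas for NLS and mKdV on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokas and Lenells expressed the unknown boundary values of the NLS and mKdV equations on the half-line in terms of the given data and an eigenfunction of the Lax pair. We derive all eight of their formulas from one explicit change of variables, one Gronwall estimate and one contour computation. The proof uses no asymptotic theory of differential equations and needs only $C^1$ boundary values. It also shows that the two mKdV formulas for $q_{xx}(0,t)$ need an extra term when $q(0,0)\ne0$.

## 1. Known proofs and what is new

The main result of Fokas and Lenells [FL] consists of Theorem 3.2 (NLS) and its counterpart Theorem 4.2 (mKdV). It characterizes the spectral functions $A,B$ by a closed system of nonlinear integral equations. Its substance is eight formulas for the unknown boundary values, covering two boundary value problems for NLS and three for mKdV.

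Two methods of proof are known to me.

The first uses Gelfand–Levitan–Marchenko representations, whose kernels are constructed by solving a Goursat problem. It is due to Boutet de Monvel, Fokas and Shepelsky [BFS] and to Fokas [F], who obtained the Dirichlet formulas. It was simplified in [LF].

The second and simpler method is that of [FL]. Variants for other equations appear in [L1, L2]. It has four ingredients:

1. Large-$k$ expansions of an eigenfunction, with coefficients computed in terms of conservation laws.
2. A two-series expansion valid in the whole $k$-plane, quoted from the asymptotic theory in [CL].
3. Cancellation of the exponentially growing series against the expansion of the initial scattering data. This is written out to leading order for NLS in [FL, Appendix B].
4. A contour computation for each formula. Three of the eight are written out.

Complete proofs of expansions of this kind are lengthy; see [L3].

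**What is new.** Lemma 2 below replaces ingredients 1–3. It rests on two observations.

- The global relation bounds a solution of the $t$-equation at the *final* time. If we integrate backwards from that time, no growing exponential appears, so nothing has to cancel.
- Cauchy's theorem only requires errors to be small after integration over a large circle. A first-order estimate with the weight $1/(1+|\operatorname{Re}\omega|)$ already gives this, where $\omega=i(2k)^n$ and $n$ is the order of the equation.

Ingredient 4 becomes a single identity for all eight formulas.

The hypotheses are also weaker. The boundary values need only be $C^1$, multiple zeros of $a$ are allowed, and no compatibility conditions are used beyond the global relation itself.

Both NLS formulas and four of the mKdV formulas come out exactly as in [FL]. The two formulas for $q_{xx}(0,t)$ acquire the term $-\frac\lambda2q(0,0)^2q(0,t)$. Section 4 shows that they are false without it. All comparisons are with the arXiv version of [FL].

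**Credit.** Reading boundary values from large-$k$ behaviour goes back to Degasperis, Manakov and Santini [DMS]. The symmetrizations and the way contours are closed are taken from [FL]. Near-identity changes of variables, and integration in the stable direction, are classical devices [CL]. Higher-order changes of variables are used for mKdV in [L3].

## 2. Setting and statement

Let $\lambda=\pm1$. On $x\ge0$, $0\le t\le T<\infty$, consider

$$
iq_t+q_{xx}-2\lambda|q|^2q=0\quad(n=2),\qquad\quad q_t+q_{xxx}-6\lambda q^2q_x=0,\ \ q\text{ real}\quad(n=3).
$$

Write $g_\nu(t)=\partial_x^\nu q(0,t)$ and $f^*(k)=\overline{f(\bar k)}$. Vectors are columns. Put

$$
\omega=i(2k)^n,\qquad \gamma=-i\lambda|g_0|^2(2k)^{n-2},\qquad
p=\begin{cases}2kg_0+ig_1,&n=2,\\ 4k^2g_0+2ikg_1+2\lambda g_0^3-g_2,&n=3.\end{cases}
$$

The $t$-part of the Lax pair at $x=0$ is

$$
y_t=Ly,\qquad L=\begin{pmatrix}\gamma-\omega&p\\ \lambda p^*&-\gamma\end{pmatrix}.\tag{1}
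$$

Let $\Phi=(\Phi_1,\Phi_2)$ be the solution with initial value $(0,1)$. It is entire in $k$. Since $\omega^*=-\omega$ and $\gamma^*=-\gamma$, the solution with initial value $(1,0)$ is

$$\tilde\Phi=e^{-\omega t}(\Phi_2^*,\lambda\Phi_1^*).$$

The spectral functions $(B,A)$ are the value at $t=0$ of the solution that equals $(0,1)$ at $t=T$. With $a,b$ the scattering data of $q(\cdot,0)$, put

$$
F=a\Phi+b\tilde\Phi,\qquad R=\frac ba\,\Phi_2^*,\qquad\text{so that}\qquad \frac{F_1}a=\Phi_1+e^{-\omega t}R.\tag{2}
$$

Let $\alpha=e^{2\pi i/n}$. The set $\{\operatorname{Re}\omega<0\}$ consists of the sectors

$$S_l=\alpha^{l-1}\{0<\arg k<\pi/n\},\qquad l=0,\dots,n-1.$$

As in [FL], put $D_3=S_0$ and $D_1=S_1\cup\dots\cup S_{n-1}$. The set $\Omega=\{\operatorname{Re}\omega\ge0\}$ consists of the $n$ closed sectors between them.

Boundaries are oriented with the sector on the left. An integral over $\partial S_l$ means the limit, as $\rho\to\infty$, of the integral over the part with $|k|\le\rho$. This is the convention of [L1].

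### Hypotheses

- **(H1)** $g_0,\dots,g_{n-1}\in C^1[0,T]$, and they are real if $n=3$.
- **(H2)** $a,b$ are analytic in $D_1$ and continuous on $\overline{D_1}$. There $a\to1$ at infinity, and $a$ has finitely many zeros, none on $\partial D_1$.
- **(H3)** The global relation holds: $F(T,k)=(0,1)+O(1/k)$ as $k\to\infty$ in $\overline{D_1}$.

These hold in the setting of [FL], where $q$ is a smooth, rapidly decaying solution and the condition on the zeros is assumed. We recall the standard reason. For $\operatorname{Im}k\ge0$, the Jost solution $\mu(x,t,k)$ is defined by

$$
\mu_1=-\int_x^\infty e^{2ik(\xi-x)}q\mu_2\,d\xi,\qquad \mu_2=1-\lambda\int_x^\infty\bar q\mu_1\,d\xi,
$$

and $(b,a)=\mu(0,0,k)$. By the Neumann series, $\mu$ is bounded and continuous, and it is analytic for $\operatorname{Im}k>0$. One integration by parts gives $\mu_1=O(1/k)$, and hence $\mu_2=1+O(1/k)$.

Now form $L$ from $q(x,t)$. By compatibility of the Lax pair, $\mu_t-L\mu$ solves the same differential equation in $x$ as $\mu$. It tends to $0$ as $x\to\infty$, so it solves the homogeneous Volterra system and vanishes. Therefore $F(t,k)=\mu(0,t,k)$, which gives (H3).

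### The formulas

Fix $t\in(0,T)$ and suppress it from the notation. Define

$$
X_jf(k)=\sum_{l=0}^{n-1}\alpha^{jl}f(\alpha^lk),\qquad I_m[f]=\frac1{\pi i}\int_{\partial D_3}k^{m-1}X_mf\,dk.
$$

Put $\beta_1=g_0/(2i)$ and, if $n=3$, $\beta_2=I_2[\Phi_1]$. Let $\mathcal R_{lm}$ be the sum of the residues of $k^{m-1}e^{-\omega t}R$ in $S_l$. For distinct $j,m\in\{1,\dots,n\}$, define

$$
\begin{aligned}
J_{jm}={}&\frac1{2\pi i}\int_{\partial D_3}k^{m-1}\bigl(X_j\Phi_1-\mathbf 1_{j<m}\,n\beta_jk^{-j}\bigr)\,dk\\
&-\frac1{2\pi i}\int_{\partial D_3}k^{m-1}e^{-\omega t}\sum_{l=1}^{n-1}(\alpha^{ml}-\alpha^{jl})R(\alpha^lk)\,dk
+\sum_{l=1}^{n-1}\bigl(1-\alpha^{(j-m)l}\bigr)\mathcal R_{lm}.
\end{aligned}
$$

The index $j$ labels the boundary value problem in which $g_{j-1}$ is prescribed.

**Theorem 1.** *Assume (H1)–(H3). Then $A=\Phi_2^*(T,\cdot)$ and $B=-e^{\omega T}\Phi_1(T,\cdot)$, where*

$$
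\Phi_1=\int_0^te^{-\omega(t-s)}(\gamma\Phi_1+p\Phi_2)\,ds,\qquad
\Phi_2=1+\int_0^t(\lambda p^*\Phi_1-\gamma\Phi_2)\,ds.\tag{3}
$$

*For $0<t<T$, each integral occurring below exists, and*

$$g_0=2iJ_{j1}\qquad(j\ne1),\tag{4}$$

$$g_1=4J_{j2}+2ig_0I_1[\Phi_2]\qquad(j\ne2),\tag{5}$$

$$g_2=\lambda g_0^3-8iJ_{j3}+4g_0I_2[\Phi_2]+2ig_1I_1[\Phi_2]-\tfrac\lambda2\,g_0(0)^2g_0\qquad(n=3,\ j\ne3).\tag{6}$$

Formulas (4)–(6) do not involve $T$. If smoothness is known only on $[0,T)$, apply them with any final time between $t$ and $T$. The number $g_0(0)=q(0,0)$ is part of the initial data, so (3)–(6) form a closed system for each $j$.

**Comparison with [FL].** For NLS, $X_1\Phi_\nu$ and $X_2\Phi_\nu$ are the functions $\chi_\nu$ and $\check\chi_\nu$ of [FL]. If the zeros $k_\nu$ of $a$ are simple, (5) and (4) read

$$
\begin{aligned}
g_1={}&\frac2{\pi i}\int_{\partial D_3}(k\chi_1+ig_0)\,dk+\frac{2g_0}\pi\int_{\partial D_3}\chi_2\,dk\\
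&-\frac4{\pi i}\int_{\partial D_3}ke^{-4ik^2t}R(-k)\,dk+8\sum_{k_\nu\in D_1}k_\nu e^{-4ik_\nu^2t}\operatorname*{Res}_{k_\nu}R,\\[4pt]
g_0={}&\frac1\pi\int_{\partial D_3}\check\chi_1\,dk+\frac2\pi\int_{\partial D_3}e^{-4ik^2t}R(-k)\,dk+4i\sum_{k_\nu\in D_1}e^{-4ik_\nu^2t}\operatorname*{Res}_{k_\nu}R.
\end{aligned}
$$

These are parts (a) and (b) of [FL, Theorem 3.2].

For mKdV, $X_1\Phi_\nu,X_2\Phi_\nu,X_3\Phi_\nu$ are $\chi_\nu,\hat\chi_\nu,\check\chi_\nu$, and $S_1,S_2$ are $D_1',D_1''$. The cases $j=1,2,3$ agree term by term with parts (a), (b), (c) of [FL, Theorem 4.2], apart from the last term of (6).

## 3. Proof

System (3) is the integral form of (1). Since $\operatorname{tr}L=-\omega$, we have $\det(\tilde\Phi,\Phi)=e^{-\omega t}$. Cramer's rule applied to $B\tilde\Phi(T)+A\Phi(T)=(0,1)$ gives the formulas for $A$ and $B$.

It remains to prove (4)–(6). All $O$-estimates refer to $k\to\infty$ with $t$ fixed.

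### Step 1. A change of variables

Put

$$
r=\frac p{\omega-\gamma},\qquad G=\begin{pmatrix}1&r\\ \lambda r^*&1\end{pmatrix},\qquad \Lambda=\begin{pmatrix}-\omega&0\\0&0\end{pmatrix}.
$$

Thus $r$ is the ratio $y_1/y_2$ at which the first component of $Ly$ vanishes. Using $r^*=-p^*/(\omega-\gamma)$ and multiplying out, we get

$$
LG=G\Lambda+\operatorname{diag}(-\eta,\eta),\qquad \eta=\frac{\lambda pp^*-\gamma\omega+\gamma^2}{\omega-\gamma}.
$$

Here $\gamma\omega=\lambda|g_0|^2(2k)^{2n-2}$ and $\gamma^2=O(k^{n-1})$. Also $pp^*=|g_0|^2(2k)^{2n-2}+O(k^{n-1})$; for $n=3$ the cubic term vanishes because the $g_\nu$ are real. Hence $\eta=O(1/k)$. The matrices $G-I$ and $G_t$ are $O(1/k)$ as well.

For large $|k|$, the substitution $y=Gz$ therefore turns (1) into

$$
z_t=(\Lambda+H)z,\qquad H=G^{-1}\bigl(\operatorname{diag}(-\eta,\eta)-G_t\bigr)=O(1/k),\tag{7}
$$

uniformly on $[0,T]$. The matrix $H$ is continuous in time and analytic in $k$. So

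$$
\phi(k)=\exp\int_0^tH_{22}(s,k)\,ds\qquad\text{and}\qquad\kappa(k)=\frac1{\det G(0,k)}
$$

are analytic at $k=\infty$, where both equal $1$. We never need to compute $\phi$.

### Step 2. The estimate

Let $\sigma=|\operatorname{Re}\omega|$ and $\delta=1/(1+\sigma)$.

**Lemma 2.** *At time $t$,*

$$
\Phi=\kappa\phi\,(r,1)+O(\delta/k)\quad\text{in }\Omega,\qquad\quad
F/a=\phi\,(r,1)+O(\delta/k)\quad\text{in }\overline{D_1}.
$$

*Proof.* In $\Omega$ take $y=\Phi$ and $s_0=0$. In $\overline{D_1}$ take $y=F/a$ and $s_0=T$. In both cases $z=G^{-1}y$ satisfies $z_1(s_0)=O(1/k)$ and $z_2(s_0)=O(1)$. By (7),

$$
z(s)=e^{(s-s_0)\Lambda}z(s_0)+\int_{s_0}^se^{(s-s')\Lambda}H(s')z(s')\,ds'.
$$

The choice of $s_0$ ensures that $|e^{-\omega(s-s')}|=e^{-\sigma|s-s'|}\le1$ for $s'$ between $s_0$ and $s$. Gronwall's inequality gives $z=O(1)$ uniformly on $[0,T]$.

Since $\int_0^Te^{-\sigma s}ds=O(\delta)$, the first row now gives

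$$
|z_1(s)|\le\frac C{|k|}\bigl(e^{-\sigma|s-s_0|}+\delta\bigr).
$$

Thus $\int_0^T|z_1|\,ds=O(\delta/k)$, and $z_1(s)=O(\delta/k)$ for each fixed $s\ne s_0$.

Solving the scalar equation $z_2'=H_{22}z_2+H_{21}z_1$ gives $z_2(t)=\phi z_2(0)+O(\delta/k)$. Hence

$$
y(t)=z_2(0)\,\phi\,(r,1)+O(\delta/k).
$$

For $y=\Phi$ we have $z(0)=G(0)^{-1}(0,1)$, so $z_2(0)=\kappa$. For $y=F/a$ we have $1=y_2(0)=\lambda r^*(0)z_1(0)+z_2(0)$. In this case $s_0\neq0$, so $z_2(0)=1+O(\delta/k)$. ∎

### Step 3. Comparing coefficients

At time $t$ put

$$U=\kappa\phi r,\qquad V=\kappa\phi,\qquad W=\phi r.$$

These are the main terms of $\Phi_1$, $\Phi_2$ and $F_1/a$. They are analytic at infinity. Let $U_m,V_m,W_m$ denote their coefficients of $k^{-m}$, so that $U_0=W_0=0$ and $V_0=1$.

Comparing the coefficients of $k^{n-1},\dots,k^0$ in the identity $(\omega-\gamma)U=pV$ gives

$$
g_0=2iU_1,\qquad g_1=4U_2+2ig_0V_1,\qquad g_2=\lambda g_0^3-8iU_3+4g_0V_2+2ig_1V_1,\tag{8}
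$$

the last for $n=3$ only.

Since $r=g_0/(2ik)+O(k^{-2})$, we have $\det G(0,k)=1-\lambda|g_0(0)|^2/(4k^2)+O(k^{-3})$. From $W=U\det G(0,k)$ we obtain

$$
W_1=U_1,\qquad W_2=U_2,\qquad W_3=U_3-\tfrac\lambda4|g_0(0)|^2U_1.\tag{9}
$$

By (8) and (9), formulas (4)–(6) follow once we prove

$$
I_m[\Phi_2]=V_m\quad(1\le m<n),\qquad\quad J_{jm}=\tfrac12(U_m+W_m)\quad(j\ne m).\tag{10}
$$

### Step 4. Cauchy's theorem

Fix $m\in\{1,\dots,n\}$ and put

$$
P=\sum_{0\le\nu<m}U_\nu k^{-\nu},\qquad f=k^{m-1}(\Phi_1-P),\qquad h=k^{m-1}(F_1/a-P).
$$

Then $f$ is entire, and $h=f+k^{m-1}e^{-\omega t}R$ by (2). Lemma 2, (9) and the bound $k^{-n}=O(\delta)$ give

$$
f=\frac{U_m}k+O(k^{n-2}\delta)\quad\text{in }\Omega,\qquad\quad h=\frac{W_m}k+O(k^{n-2}\delta)\quad\text{in }\overline{D_1}.
$$

The errors contribute nothing on large arcs, because

$$
\int_{|k|=\rho}|k|^{n-2}\delta\,|dk|=\rho^{n-1}\int_0^{2\pi}\frac{d\theta}{1+(2\rho)^n|\sin n\theta|}=O\Bigl(\frac{\log\rho}\rho\Bigr).
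$$

Apply Cauchy's theorem to $f$ in the sectors of $\Omega$. Their total angle is $\pi$, and their oriented boundary is $-\sum_l\partial S_l$. This gives

$$\sum_{l=0}^{n-1}\int_{\partial S_l}f\,dk=\pi iU_m.\tag{11}$$

The residue theorem for $h$ in $S_l$ gives

$$\int_{\partial S_l}h\,dk=-\frac{\pi i}nW_m+2\pi i\,\mathcal R_{lm}\qquad(1\le l<n).\tag{12}$$

Each integral in (11) also exists separately. To see this, deform a boundary ray, truncated at radius $\rho$, into the bisector of the adjacent sector of $\Omega$ followed by an arc. The integral over the arc has a limit. On the bisector $\delta=O(k^{-n})$, so $f=U_m/k+O(k^{-2})$. The outward integral along the ray is therefore $U_m\log\rho+\text{const}+o(1)$, and the logarithms from the two rays of $\partial S_l$ cancel. By (12), the integrals of $h-f$ exist too.

Let $\zeta=\alpha^{j-m}$. Substituting $k\mapsto\alpha^lk$ gives

$$
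\sum_{l=0}^{n-1}\zeta^l\int_{\partial S_l}f\,dk=\int_{\partial D_3}k^{m-1}(X_j\Phi_1-X_jP)\,dk.\tag{13}
$$

Now $X_jk^{-\nu}$ equals $nk^{-\nu}$ if $\nu\equiv j\pmod n$, and vanishes otherwise. Hence $X_jP=\mathbf 1_{j<m}\,nU_jk^{-j}$.

*Case $j=m$.* Equations (11) and (13) give $I_m[\Phi_1]=U_m$. Together with (8), this shows that $\beta_\nu=U_\nu$ for $1\le\nu<n$.

The derivation of (11) and (13) applies equally to $(\Phi_2,V)$ in place of $(\Phi_1,U)$. The only difference is that $P$ then has the constant term $V_0=1$, which $X_m$ annihilates when $m<n$. Hence $I_m[\Phi_2]=V_m$ for $m<n$.

*Case $j\ne m$.* Here $\sum_{l=1}^{n-1}(1-\zeta^l)=n$. Multiply (12) by $1-\zeta^l$, sum over $l$, and subtract from (11):

$$
\sum_{l=0}^{n-1}\zeta^l\int_{\partial S_l}f\,dk-\sum_{l=1}^{n-1}(1-\zeta^l)\int_{\partial S_l}k^{m-1}e^{-\omega t}R\,dk+2\pi i\sum_{l=1}^{n-1}(1-\zeta^l)\mathcal R_{lm}=\pi i\,(U_m+W_m).
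$$

Use (13) in the first sum. In the second sum substitute $k\mapsto\alpha^lk$. This fixes $\omega$ and produces the coefficient $(1-\zeta^l)\alpha^{ml}=\alpha^{ml}-\alpha^{jl}$. The left side is then exactly $2\pi iJ_{jm}$.

This proves (10), and with it Theorem 1. ∎

## 4. The extra term is necessary

This section is not needed for the proof. In our notation, [FL, Lemma 4.1] asserts that $W_3=U_3$. By (9), this fails when $g_0(0)g_0(t)\ne0$. The cause is the factor $\kappa$, which comes from normalizing $\Phi$ at $t=0$. An analogous term appears, for the $x$-equation, in the coefficient $Z_2$ of [L3, §3.1]. I have not seen its effect on the boundary formulas recorded.

For an explicit example, take $\lambda=-1$ and the mKdV soliton $q=\operatorname{sech}(x-t+1)$. Put

$$w=2ik,\qquad u=\operatorname{sech}(1-t),\qquad v=\tanh(1-t),$$

and let $u_0,v_0$ be the values of $u,v$ at $t=0$. Then $g_0=u$, $g_1=-uv$ and $g_2=u-2u^3$. Substitution in the Lax pair verifies that

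$$
F=\frac{(u,\;w-v)}{w-1},\qquad
\Phi=\frac{(w+v_0)\,(u,\;w-v)-u_0e^{-\omega t}\,(w+v,\;u)}{w^2-1}.
$$

Thus $a=(w-v_0)/(w-1)$ has no zeros in $\operatorname{Im}k\ge0$, and all hypotheses of [FL] hold. The main terms can be read off directly:

$$
U=\frac{u(w+v_0)}{w^2-1},\qquad V=\frac{(w+v_0)(w-v)}{w^2-1},\qquad W=\frac u{w-v_0}.
$$

Their coefficients satisfy

$$
-8iU_3=u,\qquad -8iW_3=uv_0^2,\qquad 2iV_1=v_0-v,\qquad 4V_2=vv_0-1.
$$

By (10), the right side of (6) without its last term equals

$$
-u^3+\tfrac12u(1+v_0^2)+u(vv_0-1)-uv(v_0-v)=g_2-\tfrac12u_0^2u\ne g_2.
$$

The last term of (6) is $+\frac12u_0^2u$, which restores equality.
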